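\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\begin{center}
{\Large \bf A Short Derivation of the Expected Bit Cost\\
of Finding the Minimum by Quickselect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

When keys are compared one bit at a time, the cost of a selection
algorithm depends on the values of the keys as well as on their
order. Fill and Nakama gave an exact formula and a three-term
asymptotic expansion for the expected number of bit comparisons that
{\tt Quickselect} uses to find the least of $n$ uniform keys. We give
a short proof of both results, with all constants, that needs no
contour integration. The expectation is written as a single integral
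of a polynomial against a sum of sawtooth functions. Integration by
parts gives the exact formula, and a scaling relation for the sawtooth
sum gives the expansion.

\bigskip
\begin{small}
\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 68W40;
secondary 68P10, 60C05.
\medskip
\par\noindent
{\em Key words and phrases.\/} {\tt Quickselect}, bit comparisons,
records, Euler--Maclaurin formula, periodic fluctuations.
\medskip
\par\noindent
\end{small}

\section{Introduction and Summary}\label{introduction}

The classical measure of the cost of sorting or searching is the
number of key comparisons. If the keys are bit strings, however, two
keys that are close together take longer to compare than two that are
far apart, and it is natural to count the individual bit comparisons.
Fill and Janson \cite{fj} did this for {\tt Quicksort}, and Fill and
Nakama \cite{fn} did it for Hoare's algorithm {\tt Quickselect}
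\cite{h}.

We consider the search for the smallest key. Here {\tt Quickselect}
picks a pivot uniformly at random and compares it with every other
key. It returns the pivot if no key is smaller, and otherwise repeats
the procedure on the smaller keys. The keys are numbers in $(0,1)$
written in binary, and a comparison of $s$ and $t$ costs $\beta(s,t)$,
the position of the first bit in which they differ. As in \cite{fn},
$\mu(1,n)$ is the expected total cost for $n$ keys. We write $\lg$ for
the binary logarithm, $\{u\}$ for the fractional part of $u$, $\gamma$
for Euler's constant, and $B_j$ for the Bernoulli numbers, and we set
$H_n:=\sum_{i=1}^n i^{-1}$, $H_n^{(2)}:=\sum_{i=1}^n i^{-2}$, and
$\chi_k:=2\pi\mathrm{i}k/\ln2$. Our purpose is to give a simple proof
of the main theorem of \cite{fn}.

\begin{theorem}[Fill and Nakama]\label{main}
For $n\ge1$ independent keys, each uniform on $(0,1)$,
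\begin{equation}\label{exact}
\mu(1,n)=2n(H_n-1)+2\sum_{j=2}^{n-1}B_j\,
\frac{n-j+1-\binom nj}{j(j-1)(1-2^{-j})}.
\end{equation}
As $n\to\infty$,
\begin{equation}\label{asymptotic}
\mu(1,n)=cn-\frac{1}{\ln2}(\ln n)^2-\left(\frac{2}{\ln2}+1\right)\ln n+O(1),
\end{equation}
where
\begin{equation}\label{slope}
c=\frac{28}{9}+\frac{17-6\gamma}{9\ln2}-\frac{4}{\ln2}
\sum_{k\in\mathbb{Z}\setminus\{0\}}
\frac{\zeta(1-\chi_k)\Gamma(1-\chi_k)}{\Gamma(4-\chi_k)(1-\chi_k)}
\doteq5.27938.
\end{equation}
\end{theorem}

The proof in \cite{fn} reaches (\ref{exact}) from the joint densities
of order statistics, by way of power sums and binomial identities. It
then writes the second differences of the Bernoulli sum as Rice
integrals involving $\zeta$, shows in an appendix that an integral
along a vertical line vanishes, collects infinitely many residues, and
sums twice. Later work clarified the linear term. Grabner and
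Prodinger \cite{gp} expressed $c$ as a real series. Vall\'ee,
Cl\'ement, Fill, and Flajolet \cite{vcff} obtained estimates of the
form $\rho n+O(n^{1-\delta})$ for general sources by
analytic-combinatorial methods; see also \cite{cfnv}. Fill and Nakama
\cite{fn2} proved probabilistically that the cost divided by $n$
converges, and gave integral and series expressions for the mean of
the limit. We know of no earlier derivation of the full expansion
(\ref{asymptotic})--(\ref{slope}) that avoids contour integration.

In Section \ref{preliminaries} we represent $\mu(1,n)$ by one
integral. Section \ref{exactSection} deduces (\ref{exact}) from it.
Section \ref{asymptoticSection} deduces (\ref{asymptotic}) from the
same integral, without passing through (\ref{exact}): the two
logarithmic terms come from the first two moments of the logarithm of
the smallest key. A Fourier expansion then gives the series in
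(\ref{slope}), and the Appendix checks the decimal value.

Several ingredients are borrowed. Taking the first surviving key as
pivot, so that the pivots are the record lows, is the coupling used in
\cite{fn2}. Splitting the cost according to bit position appears in
\cite{fj} and \cite{vcff}. The way in which we extract a periodic
function from a sawtooth sum and compute its Fourier coefficients
follows Delange's treatment of the sum of digits \cite{d}.

\section{Preliminaries}\label{preliminaries}

Define the sawtooth sum
\begin{equation}\label{W}
W(t):=\sum_{l=0}^{\infty}2^{-l}\{2^lt\},\qquad t\ge0,
\end{equation}
and the polynomial $f_n(t):=\sum_{1\le i<j\le n}(1-t)^{i-1}$. Summing
geometric series, first over $i$ and then over $j$, gives
\begin{equation}\label{fClosed}
f_n(t)=\frac nt-\frac{1-(1-t)^n}{t^2}.
\end{equation}

\begin{lemma}\label{integralLemma}
For $n\ge1$,
\begin{equation}\label{integral}
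\mu(1,n)=2\int_0^1W(t)f_n(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Given the set of their values, the keys $U_1,\ldots,U_n$ are listed in
uniformly random order. Thus $U_1$ is a uniformly chosen pivot and,
given $U_1$, the sublist of smaller keys is again in uniformly random
order. By induction, the law of the cost is unchanged if the pivot is
always the surviving key of least index.

The pivots are now the successive record lows of the list. Let $i<j$.
Once the pivots of index less than $i$ have been used, the survivors
are the keys smaller than all of $U_1,\ldots,U_{i-1}$. If $U_i$ is
among them, it is the next pivot, and $U_i$ and $U_j$ can meet at no
other stage. Hence
\[
U_i\text{ and }U_j\text{ are compared}\iff
U_1,\ldots,U_{i-1}\text{ all exceed }\max(U_i,U_j).
\]
The smaller and larger of $U_i,U_j$ have joint density $2$ on
$0<s<t<1$, and given their values this event has probability
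$(1-t)^{i-1}$. Summing over $i<j$, we get
\[
\mu(1,n)=2\int_0^1f_n(t)\int_0^t\beta(s,t)\,ds\,dt.
\]
Finally, $\beta(s,t)$ is the number of $l\ge0$ such that $s$ and $t$
share their first $l$ bits. For each $l$, the points $s<t$ with this
property form an interval of length $2^{-l}\{2^lt\}$. So the inner
integral is $W(t)$.
\end{proof}

\section{Analysis of $\mu(1,n)$}\label{analysis}

We evaluate (\ref{integral}) exactly in Section \ref{exactSection} and
asymptotically in Section \ref{asymptoticSection}.

\subsection{Exact Computation of $\mu(1,n)$}\label{exactSection}

Fix an integer $N\ge1$ and put $b_j(t):=B_j(\{Nt\})/(j!\,N^j)$, where
$B_j(\cdot)$ is the $j$-th Bernoulli polynomial. Then
$\{Nt\}/N=1/(2N)+b_1(t)$. For $j\ge2$, the function $b_j$ is a
continuous antiderivative of $b_{j-1}$ and equals $B_j/(j!\,N^j)$ at
$0$ and at $1$. Since $f_n^{(n-1)}=0$, repeated integration by parts
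gives the Euler--Maclaurin identity
\begin{equation}\label{EM}
\int_0^1\frac{\{Nt\}}{N}f_n(t)\,dt
=\frac1{2N}\int_0^1f_n(t)\,dt
+\sum_{j=2}^n\frac{(-1)^jB_j}{j!\,N^j}
\left[f_n^{(j-2)}(1)-f_n^{(j-2)}(0)\right].
\end{equation}
The definition of $f_n$ and (\ref{fClosed}) give its Taylor expansions
at $1$ and at $0$:
\[
f_n(t)=\sum_{j=2}^n(n-j+1)(1-t)^{j-2}=\sum_{j=2}^n\binom nj(-t)^{j-2}.
\]
In particular $\int_0^1f_n(t)\,dt=\sum_{i=1}^n(n-i)/i=n(H_n-1)$, and
the right side of (\ref{EM}) is
\[
\frac{n(H_n-1)}{2N}+\sum_{j=2}^nB_j\,\frac{n-j+1-\binom nj}{j(j-1)\,N^j}.
\]
The term $j=n$ vanishes. Summing over $N=1,2,4,\ldots$ and using
(\ref{integral}) proves (\ref{exact}).

\subsection{Asymptotic Analysis of $\mu(1,n)$}\label{asymptoticSection}

The next lemma says that $W(t)/t$ differs from $-\lg t$ by a bounded
periodic function of $\lg t$, and gives the Fourier coefficients of
that function.

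\begin{lemma}\label{QLemma}
Let $Q(t):=W(t)/t+\lg t$ for $0<t<2$, and let
$q_k:=\frac1{\ln2}\int_1^2Q(t)\,t^{\chi_k-1}\,dt$ for
$k\in\mathbb{Z}$. Then
\begin{enumerate}
\item[$(i)$] $Q(t)=Q(2t)$ for $0<t<1$, and $0\le Q\le2$ on $(0,2)$;
\item[$(ii)$] $\displaystyle q_0=\frac12+\frac{1-\gamma}{\ln2}$, and
$\displaystyle q_k=-\frac{\zeta(1-\chi_k)}{(\ln2)(1-\chi_k)}$ for
$k\ne0$.
\end{enumerate}
\end{lemma}

We first finish the proof of Theorem \ref{main}, and then prove the
lemma. By (i), the number
\begin{equation}\label{cIntegral}
c:=2\int_0^1\frac{W(t)}{t}\,dt
\end{equation}
is finite. We show that it satisfies (\ref{asymptotic}) and
(\ref{slope}).

\begin{proof}[Proof of $(\ref{asymptotic})$]
Let $M$ be the smallest key and let $X:=-\ln M$. The numerator
$1-(1-t)^n$ in (\ref{fClosed}) is the probability that $M<t$. So
(\ref{integral}), Tonelli's theorem, and the definition of $Q$ give
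\begin{align}
cn-\mu(1,n)&=2\,\E\int_M^1\frac{W(t)}{t^2}\,dt\nonumber\\
&=\frac{\E X^2}{\ln2}+2q_0\,\E X
+2\,\E\int_M^1\bigl(Q(t)-q_0\bigr)\frac{dt}{t}.\label{deficit}
\end{align}
By (i) and the definition of $q_0$, each complete interval
$[2^{-l-1},2^{-l}]$ contributes zero to the last integral. What
remains is part of one such interval, and it contributes at most
$2\ln2$ in absolute value, since $|Q-q_0|\le2$.

The variable $X$ is the maximum of $n$ independent standard
exponential variables. By lack of memory, it is a sum of independent
exponential variables with means $1/n,\ldots,1/2,1$. Hence $\E X=H_n$
and $\E X^2=H_n^2+H_n^{(2)}$, and for every $n\ge1$
\begin{equation}\label{explicit}
\left|\mu(1,n)-cn+\frac{H_n^2+H_n^{(2)}}{\ln2}+2q_0H_n\right|\le4\ln2.
\end{equation}
This implies (\ref{asymptotic}), because $H_n=\ln n+\gamma+O(1/n)$,
$H_n^{(2)}=O(1)$, and $\frac{2\gamma}{\ln2}+2q_0=\frac2{\ln2}+1$.
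\end{proof}

\begin{proof}[Proof of $(\ref{slope})$]
Let $Q_K(t):=\sum_{|k|\le K}q_kt^{-\chi_k}$. In the variable
$x=\lg t\in[0,1)$, these are the partial Fourier sums of the bounded
function $Q(2^x)$, so they converge to it in $L^2$. Since $Q$ and
$Q_K$ are unchanged when $t$ is halved,
\[
\int_0^1|Q-Q_K|\,dt=\sum_{l=1}^\infty2^{-l}\int_1^2|Q-Q_K|\,dt
\longrightarrow0.
\]
We may therefore integrate term by term, and the beta integral gives
\begin{equation}\label{termwise}
\int_0^1Q(t)(1-t)^2\,dt
=\frac{q_0}{3}+2\sum_{k\ne0}q_k\frac{\Gamma(1-\chi_k)}{\Gamma(4-\chi_k)}.
\end{equation}
The terms are $O(|k|^{-3})$, as $|q_k|\le2$.

Now $f_2(t)=1$ and $f_3(t)=3-t$, so $1/t=f_3(t)-f_2(t)+(1-t)^2/t$.
Inserting this in (\ref{cIntegral}) yields
\[
c=\mu(1,3)-\mu(1,2)+2\int_0^1\bigl(Q(t)-\lg t\bigr)(1-t)^2\,dt.
\]
By (\ref{exact}), $\mu(1,3)-\mu(1,2)=\frac{43}9-2=\frac{25}9$. Also
$-\int_0^1(1-t)^2\ln t\,dt=1-\frac12+\frac19=\frac{11}{18}$. Thus
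\[
c=\frac{25}9+\frac{11}{9\ln2}+\frac{2q_0}{3}
+4\sum_{k\ne0}q_k\frac{\Gamma(1-\chi_k)}{\Gamma(4-\chi_k)},
\]
and substituting the values in (ii) gives the expression in
(\ref{slope}).
\end{proof}

\begin{proof}[Proof of Lemma $\ref{QLemma}$]
(i) For $0<t<1$, (\ref{W}) gives $W(t)=t+\frac12W(2t)$. Dividing by
$t$ and adding $\lg t$, we obtain $Q(t)=Q(2t)$. It is therefore enough
to bound $Q$ on $[1,2)$. There $0\le\lg t<1$ and
$0\le W(t)\le(t-1)+\sum_{l\ge1}2^{-l}=t$.

(ii) Write $\chi=\chi_k$, and substitute $u=2^lt$ in the $l$-th term
of $W$. Since $2^{\chi}=1$, the pieces join into one integral:
\[
\int_1^2W(t)\,t^{\chi-2}\,dt
=\sum_{l=0}^\infty\int_{2^l}^{2^{l+1}}\{u\}\,u^{\chi-2}\,du
=\int_1^\infty\{u\}\,u^{\chi-2}\,du.
\]
Hence
\begin{equation}\label{qk}
(\ln2)\,q_k=\int_1^\infty\{u\}\,u^{\chi-2}\,du
+\int_1^2(\lg t)\,t^{\chi-1}\,dt.
\end{equation}
For $k=0$, the first integral is
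$\lim_{N\to\infty}(\ln N-H_N+1)=1-\gamma$ and the second is
$\frac12\ln2$. For $k\ne0$, we use the standard formula
\cite[Section~2.1]{t}
\[
\int_1^\infty\{u\}\,u^{-s-1}\,du=\frac1{s-1}-\frac{\zeta(s)}{s}
\qquad(\operatorname{Re}s>0,\ s\ne1).
\]
With $s=1-\chi$, it shows that the first integral in (\ref{qk}) is
$-1/\chi-\zeta(1-\chi)/(1-\chi)$. The second is $1/\chi$, by
integration by parts.
\end{proof}

\section{Discussion}\label{discussion}

The sum in (\ref{exact}) has very large terms of both signs, which
makes it a difficult starting point for asymptotics. The integral
(\ref{integral}) has a nonnegative integrand, and the two terms of
(\ref{fClosed}) separate the linear part of $\mu(1,n)$ from the rest.
For (\ref{asymptotic}) we needed to know only that $Q$ is bounded and
periodic in $\lg t$, and to know its mean. The same argument gave the
explicit bound (\ref{explicit}) for every $n$. The zeta function
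entered only when we rewrote (\ref{cIntegral}) in the form
(\ref{slope}).

The argument also shows where bit comparisons and key comparisons
differ. For key comparisons $\beta\equiv1$, so $W(t)$ is replaced by
$t$, and the first line of (\ref{deficit}) gives the familiar mean
$2n-2H_n$. For bit comparisons there is the extra factor $W(t)/t$, the
average cost of comparing $t$ with a smaller key. This factor is
integrable, which keeps the total cost linear. It grows like
$\lg(1/t)$ near $0$, which produces the term in $(\ln n)^2$. The
further calculations of \cite{fn}, for a random target rank and for
an arbitrary one, are not part of Theorem \ref{main} and are not
treated here.

\section{Appendix}\label{appendix}

We check the decimal value in (\ref{slope}). Since $\lfloor u\rfloor$
counts the positive integers $j\le u$, we have, for integers $N\ge1$,
\[
I_N:=\int_0^N\frac{\{u\}}{u}\,du=N-\sum_{j=1}^N\ln\frac Nj
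=\ln\frac{N!\,e^N}{N^N}.
\]
By (\ref{W}) and (\ref{cIntegral}), $c=2\sum_{l\ge0}2^{-l}I_{2^l}$;
this recovers the known real series for $c$ (see \cite{gp,vcff}). We
have $I_1=1$ and $I_2=2-\ln2$. For $N=4,8,\ldots$ we use Stirling's
formula with remainder \cite[Section~5.11]{nist},
\[
I_N=\frac12\ln(2\pi N)+\frac1{12N}-\frac1{360N^3}
+\frac{\theta_N}{1260N^5},\qquad0\le\theta_N\le1.
\]
Summation gives
\[
c=4+\frac12\ln(4\pi)+\frac1{72}-\frac1{43200}+\varepsilon,\qquad
0\le\varepsilon\le\frac{2}{1260\cdot4032}<4\times10^{-7}.
\]
The first four terms add up to $5.2793778\ldots$, so
$5.279377<c<5.279379$.

\end{document}
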